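\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title{Strong Comparison and Finite-Time Coalescence for the Stochastic Heat Equation with Elliptic Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Sobolev regularity needed for Mueller's strong comparison principle for
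\[
\partial_tu=\tfrac12\partial_x^2u+\sigma(u)\dot W,\qquad x\in\R,
\]
when $\dot W$ is space-time white noise and $\sigma$ is bounded and bounded away from zero. Strong comparison holds whenever $\sigma'$ is uniformly locally square integrable, and the exponent $2$ cannot be lowered. We construct a periodic coefficient that lies in $W^{1,p}_{\rm loc}$ for all $p<2$ and in $C^\gamma$ for all $\gamma<1$. Its equation is strongly well posed, yet any two solutions whose initial data agree outside a bounded set become identical after an almost surely finite time. For the modulus of continuity $r\log^\beta(1/r)$, the threshold between strong comparison and such counterexamples is $\beta=\frac14$.
\end{abstract}

\section{Introduction}
Let $\dot W$ be space-time white noise and consider the equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\partial_x^2u+\sigma(u)\dot W,\qquad t>0,\quad x\in\R.
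\end{equation}
We call $\sigma$ \emph{elliptic} if it is bounded and $\inf\sigma>0$. Let $u$ and $v$ be solutions driven by the same noise, with initial data $u_0\le v_0$. \emph{Weak comparison} is the statement $u\le v$. \emph{Strong comparison} is the statement that, unless $u_0\equiv v_0$,
\begin{equation}\label{strong}
\Pp\big(u(t,x)<v(t,x)\text{ for all }t>0,\ x\in\R\big)=1.
\end{equation}
At the opposite extreme, we say that $u$ and $v$ \emph{coalesce} if they agree on the whole line from some finite time on.

For Lipschitz $\sigma$, strong comparison goes back to Mueller (1991) and Shiga (1994). It has been extended to other operators, noises and state spaces; see Chen and Kim (2017), Chen and Huang (2019), and Fan, Sun and Yang (2026). Well-posedness is known far beyond the Lipschitz class. Mytnik and Perkins (2011) prove pathwise uniqueness for H\"older exponents $\gamma>\frac34$, and Li, Xiong and Yang (2026) treat $\gamma=\frac34$.

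The known failures of strong comparison rely on a zero of $\sigma$. For $\sigma(u)=u^\gamma$ with $0<\gamma<1$, compactly supported nonnegative data give compactly supported solutions, which therefore touch the solution $0$. See Iscoe (1988), Shiga (1994), Mueller and Perkins (1992), and Krylov (1997). For coefficients that behave like $u\log^\beta(1/u)$ near zero, Han, Kim and Yi (2024) prove strict positivity when $\beta<\frac14$ and compact support when $\beta>\frac52$. An elliptic coefficient has no absorbing state, and ellipticity does improve the theory in other respects. For instance, Han (2026) obtains uniqueness in law on the circle for every positive H\"older exponent. This leaves the question of how far strong comparison extends beyond the Lipschitz class when $\sigma$ is elliptic. We know of no earlier result in either direction.

More is known for the ordinary equation $\mathrm dX=\sigma(X)\dd B$. Yamada and Ogura (1981) show that distinct solutions never meet if $\sigma$ has a modulus of continuity $\rho$ with
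\begin{equation}\label{YO}
\int_{0+}\frac{r\dd r}{\rho(r)^2}=\infty,
\end{equation}
and Yamada (1986) covers positive coefficients in $W^{1,2}_{\rm loc}$. Larsen (2026) gives elliptic counterexamples in $W^{1,p}_{\rm loc}$ for each $p<2$ and in $C^\gamma$ for each $\gamma<1$. These proofs use the finite-dimensional It\^o calculus of the pair of solutions. For \eqref{she}, the process $t\mapsto u(t,x)$ is not a semimartingale, and the Laplacian refills any point at which $v-u$ is small.

Write $W^{1,p}_{\rm ul}$ for the bounded, locally absolutely continuous functions with $\sup_a\int_a^{a+1}|\sigma'|^p<\infty$. We prove the following for elliptic coefficients and bounded $\frac12$-H\"older initial data.

\begin{enumerate}
\item In Section \ref{sec:pos}, we prove strong comparison for every $\sigma\in W^{1,2}_{\rm ul}$. This class contains coefficients whose H\"older exponent is arbitrarily close to $\frac12$.

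\item In Section \ref{sec:neg}, we give an integral test under which any two solutions coalesce almost surely, provided their initial data agree outside a bounded set. A single coefficient, lying in $W^{1,p}_{\rm ul}$ for all $p<2$ and in $C^\gamma$ for all $\gamma<1$, passes this test. Thus strong comparison holds throughout $W^{1,p}_{\rm ul}$ if and only if $p\ge2$.

\item For the modulus $r\log^\beta(1/r)$, strong comparison holds when $\beta<\frac14$, and coalescence occurs for some elliptic coefficient when $\beta>\frac14$. In particular, \eqref{YO} is not sufficient for \eqref{she}. We do not settle the case $\beta=\frac14$.
\end{enumerate}

Finally, we record the origin of our tools. The last step of the positive result is Mueller's iteration, and its use for $\beta<\frac14$ follows Han, Kim and Yi (2024). Bounding difference quotients by maximal functions and then applying an occupation estimate is the method of Crippa and De Lellis (2008) and Zhang (2011). Our density estimate freezes the coefficient, as in Fournier and Printems (2010). In the negative result we hold the difference of the solutions fixed and average the squared increment of $\sigma$ over the position. Larsen (2026, Section 4) uses this device for a Weierstrass coefficient, and rough elliptic coefficients appear as counterexamples already in Barlow (1982). Our Lyapunov functional is a continuous-time form of the coarse-grained fractional moment of Comets and Vargas (2006) and Lacoin (2010).

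\section{Main positive result}\label{sec:pos}

\subsection{Setup and a motivating example}
The white noise $W$ is defined on a space with a filtration $(\F_t)$ satisfying the usual conditions. Let $p_t$ be the centered Gaussian density with variance $t$ and let $P_tf=p_t*f$. We write $u_t=u(t,\cdot)$, $\la x=1+|x|$, $\E_s=\E[\,\cdot\,|\F_s]$, and $\|\cdot\|_k$ for the norm of $L^k(\Omega)$. A solution of \eqref{she} is a continuous adapted field such that
\[
u(t,x)=P_tu_0(x)+\int_0^t\!\!\int p_{t-r}(x-y)\,\sigma(u(r,y))\,W(\mathrm dr\,\mathrm dy).
\]

\begin{assumption}\label{ass}
The coefficient $\sigma$ is elliptic and globally $\frac12$-H\"older. The initial data $u_0,v_0$ are deterministic, bounded and globally $\frac12$-H\"older. The fields $u,v$ solve \eqref{she} with these data, with the same noise and filtration.\hfill$\diamondsuit$
\end{assumption}

\noindent Every $\sigma\in W^{1,2}_{\rm ul}$ is globally $\frac12$-H\"older. Throughout,
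\[
D:=v-u,\qquad \Delta:=\sigma(v)-\sigma(u).
\]

We use three known facts. Here $C_{\rm tem}$ consists of the continuous functions that are $O(e^{a|x|})$ for every $a>0$.

\begin{enumerate}
\item[(F1)] (Shiga, 1994, Theorems 2.2 and 2.3 and Corollary 2.4.) Let $A$ be bounded, predictable and continuous in $x$. Then $\partial_tw=\frac12\partial_x^2w+Aw\dot W$ has a unique $C_{\rm tem}$-valued solution for each initial datum in $C_{\rm tem}$, and the solution is nonnegative if the datum is. Weak comparison holds for \eqref{she} when $\sigma$ is Lipschitz.

\item[(F2)] (Mytnik and Perkins, 2011, Theorems 1.2 and 1.3.) Let $\sigma$ be bounded and $\gamma$-H\"older with $\gamma>\frac34$. Then \eqref{she} has a pathwise unique strong solution for each initial datum in $C_{\rm tem}$.

\item[(F3)] Let $k\ge2$ and let $Z$ be predictable with $\sup_{t,x}\|Z(t,x)\|_k\le L$. By the Burkholder--Davis--Gundy inequality, $N(t,x):=\int_0^t\!\int p_{t-r}(x-y)Z(r,y)W(\mathrm dr\,\mathrm dy)$ satisfies
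\begin{equation}\label{bdg}
\|N(t,x)-N(t',x')\|_k\le C_kL\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\end{equation}
\end{enumerate}
Weak comparison also holds in the setting of (F2). Indeed, mollifying $\sigma$ gives ordered pairs of solutions by (F1). These are tight by \eqref{bdg}, every limit is an ordered pair of solutions of \eqref{she}, and (F2) identifies the law of that pair. By conditioning, all these statements apply to equations restarted at a deterministic time $s$ from $\F_s$-measurable data.

We measure the spatial regularity of $u$ near $x$ by
\[
H(t,x):=\sup_{r\le t}\ \sup_{y\ne y'}\frac{|u(r,y)-u(r,y')|}{|y-y'|^{1/3}\,(1+|y-x|+|y'-x|)}.
\]
Kolmogorov's criterion on unit boxes and \eqref{bdg} give $\E H(t,x)^k\le C_k(1+t)$ for all $k$. Also, $H(t,x')\le3H(t,x)$ when $|x-x'|\le1$. For $0<h<1$, the events
\[
\G_h(t):=\big\{H(t,x)\le h^{-1/24}\text{ for all }|x|\le h^{-200}\big\}\in\F_t
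\]
decrease in $t$, and a union bound gives
\begin{equation}\label{good}
\Pp\big(\G_h(h^{-200})^c\big)\le C_kh^k\qquad\text{for every }k.
\end{equation}

Ellipticity enters only through the following estimate, proved in Appendix \ref{app}. The upper bound yields strong comparison and the lower bound yields coalescence.

\begin{proposition}\label{dens}
Under Assumption \ref{ass}, there are $h_0,c,C>0$ depending only on $\sigma$ with the following property. Let $s\ge0$, $0<t\le h\le h_0$ and $|x|\le h^{-200}$. On $\G_h(s)$, the conditional law of $u(s+t,x)$ given $\F_s$ has a density $\varrho$ such that
\[
\varrho\le Ct^{-1/4},\qquad \varrho(a)\ge ct^{-1/4}\quad\text{for }|a-P_tu_s(x)|\le t^{1/4}.
\]
\end{proposition}

\begin{example}
Let $\gamma\in(\frac12,1)$. For the degenerate cusp $|a|^\gamma$, strong comparison fails by Mueller and Perkins (1992). The elliptic cusp $\sigma(a):=1+(|a|\wedge1)^\gamma$ has the same singularity and belongs to $W^{1,2}_{\rm ul}$. Theorem \ref{thm:pos} shows that it satisfies strong comparison, including for $\gamma\le\frac34$, where (F2) is unavailable.\hfill$\diamondsuit$
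\end{example}

\subsection{Main result}

\begin{theorem}\label{thm:pos}
Let Assumption \ref{ass} hold with $u_0\le v_0$, and suppose that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\sigma\in W^{1,2}_{\rm ul}$.
\item[\rm(ii)] For some $\beta\in[0,\frac14)$ and $C<\infty$,
\begin{equation}\label{logmod}
|\sigma(a)-\sigma(b)|\le C|a-b|\log^\beta\!\big(e+|a-b|^{-1}\big),\qquad a\ne b.
\end{equation}
\end{enumerate}
Then $u\le v$ almost surely. If $u_0\not\equiv v_0$, then \eqref{strong} holds.
\end{theorem}

\begin{proof}
Fix $T<\infty$. Steps 1--3 concern case (i), in which we set $A:=\Delta/D$ on $\{D\ne0\}$ and $A:=0$ elsewhere. The field $A$ is predictable and $\Delta=AD$.

\step{1/5} This step bounds $A^2$ on the parabolic cylinders
\[
Q(t,x,\ell):=\big([t-\ell^2,t]\cap[0,\infty)\big)\times[x-\ell,x+\ell].
\]
We claim that, for an almost surely finite random variable $K$,
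\begin{equation}\label{morrey}
\int_{Q(t,x,\ell)}A^2\le K\la x^{1/200}\ell^{9/4},\qquad t\le T,\quad x\in\R,\quad 0<\ell\le1.
\end{equation}
Let $g(a):=\sup_{b\ne a}|\sigma(b)-\sigma(a)|/|b-a|$, so that $|A|\le g(u)$. The Hardy--Littlewood maximal inequality and the boundedness of $\sigma$ give $\sup_a\int_a^{a+1}g^2<\infty$.

Let $\ell$ be small, let $h:=\ell^2$, and let $Q=Q(t,x,\ell)$ with $t\le T+1$ and $|x|\le\ell^{-300}$. The function $f(a):=g(a)^2\one_{\{|a|\le\ell^{-1/12}\}}$ has integral at most $C\ell^{-1/12}$. For each $s$ in the time range of $Q$, Proposition \ref{dens} and $\G_h(r)\subset\G_h(s)$ give
\[
\E_s\int_s^t\!\int_{x-\ell}^{x+\ell}f(u(r,y))\one_{\G_h(r)}\dd y\dd r\le C\ell\cdot\ell^{3/2}\cdot\ell^{-1/12}=C\ell^{29/12}.
\]
Expanding the $k$th power and conditioning successively (Khasminskii's lemma), we obtain
\[
\E\Big(\int_Qf(u(r,y))\one_{\G_h(r)}\dd y\dd r\Big)^k\le k!\,(C\ell^{29/12})^k.
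\]
The events $\G_h(T+1)^c$ and $\{\sup_Q|u|>\ell^{-1/12}\}$ have probability $O(\ell^k)$ for every $k$. Since $\frac{29}{12}>\frac94$, the same is true of $\{\int_QA^2>\ell^{9/4}\}$.

Call $Q$ a grid cylinder if $\ell$ is dyadic and $(t,x)\in\ell^2\mathbb N\times\ell\mathbb Z$. By the Borel--Cantelli lemma, there is a random $\ell_0>0$ such that $\int_QA^2\le\ell^{9/4}$ for all grid cylinders with $\ell\le\ell_0$, $t\le T+1$ and $|x|\le\ell^{-300}$. Given an arbitrary $Q(t,x,\ell)$ as in \eqref{morrey}, let $\ell_*$ be the largest dyadic number not exceeding $\min\{\ell,\ell_0,(3\la x)^{-1/300}\}$. Covering by $C(\ell/\ell_*)^3$ grid cylinders of radius $\ell_*$ bounds the integral by $C\ell^{9/4}(\ell/\ell_*)^{3/4}$. This proves \eqref{morrey}.

\step{2/5} This step treats the linear equation when $A$ is any predictable field satisfying \eqref{morrey} with a \emph{deterministic} $K$. Let $k:=1000$, $0<\tau\le1$ and $[s,s+\tau]\subset[0,T]$. For $t\in[s,s+\tau]$, define
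\[
\mathcal I_Aw(t,x):=\int_s^t\!\!\int p_{t-r}(x-y)(Aw)(r,y)\,W(\mathrm dr\,\mathrm dy),\qquad
\|w\|_*:=\Big\|\sup_{t,x}\frac{|w(t,x)|}{e^{(1+t)\la x}}\Big\|_k.
\]
The time-dependent weight is that of Hairer and Labb\'e (2015). We show that
\begin{equation}\label{contr}
\|\mathcal I_Aw\|_*\le C\tau^{1/50}\|w\|_*,\qquad C=C(K,T),
\end{equation}
for all continuous adapted $w$. With $\alpha:=\frac1{32}$, the factorization formula of Da Prato, Kwapie\'n and Zabczyk (1987) reads
\begin{align*}
\mathcal I_Aw(t,x)&=\frac{\sin\pi\alpha}{\pi}\int_s^t(t-r)^{\alpha-1}P_{t-r}Y_r(x)\dd r,\\
Y_r(y)&:=\int_s^r\!\!\int(r-r')^{-\alpha}p_{r-r'}(y-z)(Aw)(r',z)\,W(\mathrm dr'\,\mathrm dz).
\end{align*}
Split the range of $r-r'$ into the intervals $[\ell^2/4,\ell^2]$ with $\ell$ dyadic, and split the range of $z$ into intervals of length $\ell$. Then \eqref{morrey} gives, almost surely,
\begin{equation}\label{kern}
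\int_s^r\!\!\int\frac{p_{r-r'}(y-z)^2}{(r-r')^{2\alpha}}\,e^{2(1+T)|y-z|}A(r',z)^2\dd z\dd r'\le C\la y^{1/200}\sum_\ell\ell^{\frac94-2-4\alpha}\le C\la y^{1/200}.
\end{equation}
By the Burkholder--Davis--Gundy inequality, $\|Y_r(y)\|_k\le C\|w\|_*e^{(1+r)\la y}\la y^{1/400}$. Because $k>400$, the field $\widetilde Y_r(y):=Y_r(y)e^{-(1+r)\la y}\la y^{-1/200}$ has norm at most $C\|w\|_*$ in $L^k(\Omega\times[s,s+\tau]\times\R)$. For $r<t$,
\[
e^{-(1+t)\la x}e^{(1+r)\la y}\la y^{1/200}\le e^{(1+T)|x-y|}e^{-(t-r)\la y}\la y^{1/200}\le Ce^{(1+T)|x-y|}(t-r)^{-1/200}.
\]
H\"older's inequality in $(r,y)$ now shows that $\mathcal I_Aw$ is continuous and gives \eqref{contr}, because $\alpha-\frac1{200}-\frac3{2k}>\frac1{50}$.

Consequently, for small $\tau$, the equation
\begin{equation}\label{lin}
w_t=P_{t-s}w_s+(\mathcal I_Aw)_t
\end{equation}
has a unique solution of finite norm whenever $\|P_{\cdot-s}w_s\|_*<\infty$.

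This solution is nonnegative if $w_s\in C_{\rm tem}$ is nonnegative. To see this, let $A_n$ be the spatial mollification of $A\one_{\{|A|\le n\}}$ at scale $1/n$. Then $A_n$ satisfies \eqref{morrey} with constant $2K$, and $A_n\to A$ in $L^2_{\rm loc}$ almost surely. The corresponding solutions $w^n$ are nonnegative by (F1). With $A_n-A$ in place of $A$, the left side of \eqref{kern} tends to zero, by dominated convergence in the sum over cylinders. Dominated convergence in the rest of the argument gives $\|\mathcal I_{A_n-A}w\|_*\to0$. Since
\[
w^n-w=\mathcal I_{A_n}(w^n-w)+\mathcal I_{A_n-A}w,
\]
\eqref{contr} yields $\|w^n-w\|_*\to0$. Hence $w\ge0$.

\step{3/5} This step reduces case (i) to the setting of Step 2. Let $\Xi_t$ be the best constant in \eqref{morrey} among cylinders with top time at most $t$. The process $\Xi$ is adapted, nondecreasing, finite and left-continuous. For a constant $K$, set $\zeta:=T\wedge\inf\{t:\Xi_t>K\}$. Then $A\one_{[0,\zeta]}$ satisfies \eqref{morrey} with constant $K$. The field
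\[
D^K(t,x):=P_tD_0(x)+\int_0^t\!\!\int p_{t-r}(x-y)\one_{\{r\le\zeta\}}\Delta(r,y)\,W(\mathrm dr\,\mathrm dy)
\]
agrees with $D$ up to time $\zeta$, and it solves \eqref{lin} with coefficient $A\one_{[0,\zeta]}$. It has finite norm because $\Delta$ is bounded. Since $\Pp(\zeta=T)\to1$ as $K\to\infty$, it suffices to prove the theorem for $D^K$ on $[0,T]$. From now on we write $D$ for $D^K$ in case (i).

Step 2, applied on consecutive intervals, gives $D\ge0$. In case (ii), $D\ge0$ by the weak comparison noted after (F3).

\step{4/5} This step propagates a lower bound over a short time. Suppose that $D_0\ge\varepsilon_0>0$ on an interval $I_0\subset[-R,R]$ of positive length. Let $\tau:=T/m$, where $m$ is a large integer. For an interval $I$ with $I_0\subset I\subset[-R,R]$, let $I^-$ be obtained by removing length $\sqrt\tau$ at each end. Let $I^+$ be the closed $\sqrt\tau$-neighborhood of $I$ in $[-R,R]$. Choose a continuous $\chi$ with $\one_{I^-}\le\chi\le\one_I$. There is a universal $c_0\in(0,1)$ such that, for large $m$,
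\[
P_t\chi(x)\ge2c_0\quad\text{on}\quad S:=([0,\tau]\times I^-)\cup(\{\tau\}\times I^+).
\]
We claim that, for $0\le s\le T-\tau$ and $\varepsilon_0c_0^m\le\varepsilon\le\varepsilon_0$,
\begin{equation}\label{onestep}
\Pp\Big(D_s\ge\varepsilon\text{ on }I,\ \inf_{(t,x)\in S}D(s+t,x)<c_0\varepsilon\Big)\le C\tau^2,
\end{equation}
where $C$ does not depend on $m,s,I,\varepsilon$.

In case (i), let $w$ solve \eqref{lin} with $w_s=\chi$. On the $\F_s$-measurable event $\{D_s\ge\varepsilon\text{ on }I\}$, linearity and Step 2 give $D\ge\varepsilon w$. By \eqref{contr}, $\|w-P_{\cdot-s}\chi\|_*\le C\tau^{1/50}$. Markov's inequality with exponent $1000$ proves \eqref{onestep}.

In case (ii), let $\tilde v$ solve \eqref{she} from $\tilde v_s=u_s+\varepsilon\chi$, and set $\widetilde D:=\tilde v-u$. On the same event, $D\ge\widetilde D$ after time $s$. By \eqref{logmod},
\[
|\sigma(\tilde v)-\sigma(u)|\le\Lambda(|\widetilde D|+\varepsilon),\qquad\Lambda:=C\log^\beta(e+1/\varepsilon)\le C\tau^{-\beta}.
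\]
For any $k\ge2$, let $L$ be the supremum of $\|\widetilde D\|_k$ over $[s,s+\tau]\times\R$. It is finite because $\sigma$ is bounded. By \eqref{bdg}, $L\le\varepsilon+C_k\tau^{1/4-\beta}(L+\varepsilon)$, so $L\le3\varepsilon$ for large $m$. Apply \eqref{bdg} and Kolmogorov's criterion on each of $O(\tau^{-1/2})$ boxes of size $\tau\times\sqrt\tau$. For large $k$, this gives
\[
\E\sup_{t\le\tau,\ |x|\le R}\big|\widetilde D(s+t,x)-\varepsilon P_t\chi(x)\big|^k\le C_k\,\varepsilon^k\,\tau^{k(1/4-\beta)-1/2}.
\]
Since $\beta<\frac14$, a large enough $k$ gives \eqref{onestep}.

\step{5/5} Set $I_{j+1}:=I_j^+$. For $j=0,\dots,m-1$, apply \eqref{onestep} with $s=j\tau$, $I=I_j$ and $\varepsilon=\varepsilon_0c_0^j$. With probability at least $1-Cm\tau^2$, we have $D>0$ on $[j\tau,(j+1)\tau]\times I_j^-$ for all these $j$. Moreover, $I_j=[-R,R]$ once $j\tau\ge2R\sqrt\tau$. Letting $m\to\infty$ shows that $D>0$ on $(0,T]\times(-R,R)$ almost surely. Since $R$ and $T$ are arbitrary, \eqref{strong} follows.
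\end{proof}

\section{Insufficiency of $W^{1,p}_{\rm ul}$ for $p<2$ and of $C^\gamma$ for $\gamma<1$}\label{sec:neg}

\subsection{A coalescence criterion}
The next theorem requires a lower bound on the increments of $\sigma$ only in a local mean-square sense. The coefficients it covers satisfy (F2), so the equation has a pathwise unique strong solution.

\begin{theorem}\label{thm:neg}
Let Assumption \ref{ass} hold, and let $\sigma$ be globally $\gamma$-H\"older for every $\gamma<1$. Suppose that there are $r_0\in(0,1)$ and a nonincreasing function $\lambda:(0,r_0]\to(0,\infty)$ such that
\begin{equation}\label{nd}
\frac1{|I|}\int_I|\sigma(a+r)-\sigma(a)|^2\dd a\ge r^2\lambda(r)^2
\end{equation}
for all $0<r\le r_0$ and all intervals $I$ of length $r^{1/8}$, and such that
\begin{equation}\label{test}
\int_0^{r_0}\frac{\dd r}{r\lambda(r)^4}<\infty.
\end{equation}
If $v_0-u_0$ has compact support, then $u$ and $v$ coalesce almost surely.

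Furthermore, let $v_0=u_0+\delta\chi$, where $\chi\ge0$ is $\frac12$-H\"older with compact support. For every $T>0$, the probability that $u=v$ on $[T,\infty)\times\R$ tends to $1$ as $\delta\downarrow0$.
\end{theorem}

\begin{proof}
By weak comparison, we may replace the initial data by $u_0\wedge v_0$ and $u_0\vee v_0$. Thus we assume $D\ge0$. Replacing $\lambda(r)$ by $\min\{\lambda(r),\log(1/r)\}$ preserves the hypotheses, so we also assume $\lambda(r)\le\log(1/r)$. By \eqref{test}, $\lambda(r)\to\infty$ as $r\downarrow0$.

\step{1/6} This step introduces the total mass and the parameters. We have $\E D(t,x)=P_tD_0(x)$. Also $\Delta^2\le CD$, since $\sigma$ is $\frac12$-H\"older. Hence
\[
M_t:=\int D_0(y)\dd y+\int_0^t\!\!\int\Delta(r,y)\,W(\mathrm dr\,\mathrm dy)
\]
is a continuous square-integrable martingale. By the stochastic Fubini theorem, $M_t=\int D_t(y)\dd y$ almost surely for each $t$. Therefore $M\ge0$, and its quadratic variation satisfies
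\begin{equation}\label{qv}
\mathrm d[M]_t=\int\Delta(t,y)^2\dd y\dd t\le CM_t\dd t.
\end{equation}
If $M_t=0$, then $M$ stays at zero, and by continuity $D=0$ on $[t,\infty)\times\R$.

In what follows, $h>0$ is sufficiently small and constants do not depend on $h$. We set
\[
\eta:=h^{200},\qquad\Lambda:=h^{-1/100},\qquad\kappa:=\Lambda\eta,\qquad R:=h^{-51},\qquad\lambda_h:=\lambda(h^3)\ge1.
\]
Using a H\"older exponent $\gamma$ with $200(1-\gamma)<\frac1{100}$, we get
\begin{equation}\label{almostlip}
|\sigma(a)-\sigma(b)|\le\Lambda(|a-b|+\eta),\qquad a,b\in\R.
\end{equation}
Because $D_0$ has compact support,
\begin{equation}\label{tail}
\E D(t,y)\le C\exp(-ch^{100}y^2),\qquad|y|\ge R/2,\quad t\le3h^{-100}.
\end{equation}

\step{2/6} This step shows that, over a time of length $h$, the difference $D$ follows the heat flow up to a small relative error. Fix $s\ge0$ and put $\bar D_t:=P_tD_s$. In Steps 2--4, $\|\cdot\|$ denotes the $L^2$ norm conditional on $\F_s$. We claim that
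\begin{equation}\label{freeze}
\|D(s+t,x)-\bar D_t(x)\|\le C\Lambda h^{1/4}\big(\bar D_t(x)+\eta\big),\qquad0<t\le h,\quad x\in\R.
\end{equation}
Let $\Theta$ be the supremum over these $(t,x)$ of the left side divided by $\bar D_t(x)+\eta$. It is finite because $\Delta$ is bounded. With $f:=D_s+\eta$, \eqref{almostlip} gives $\|\Delta(s+r,y)\|\le\Lambda(1+\Theta)P_rf(y)$.

As a function of $y$, the product $p_{t-r}(x-y)p_r(y-z)$ equals $p_t(x-z)$ times a Gaussian density of variance $r(t-r)/t$. Minkowski's inequality therefore gives
\[
\int_0^t\!\!\int p_{t-r}(x-y)^2\big(P_rf(y)\big)^2\dd y\dd r\le\big(P_tf(x)\big)^2\int_0^t\frac{\sqrt t\dd r}{2\sqrt{\pi r(t-r)}}=\frac{\sqrt{\pi t}}2\big(P_tf(x)\big)^2.
\]
By the It\^o isometry, $\Theta\le C\Lambda h^{1/4}(1+\Theta)$. Since $\Lambda h^{1/4}\to0$, \eqref{freeze} follows.

\step{3/6} This step averages the squared increment of $\sigma$. Let $h/2\le t\le h$ and $|x|\le2R$. Let $\mathcal A$ be any event with $\Pp(\mathcal A^c|\F_s)\le h^{1/4}$. We claim that
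\begin{equation}\label{avg}
\E_s\big[\one_{\mathcal A}\,\Delta(s+t,x)^2\big]\ge c\lambda_h^2\bar D_t(x)^2-C\kappa^2\qquad\text{on }\G_h(s)\cap\{\bar D_t(x)\le h^3\}.
\end{equation}
Write $r:=\bar D_t(x)$, which is $\F_s$-measurable, and let
\[
\Delta_0:=\sigma(u(s+t,x)+r)-\sigma(u(s+t,x)).
\]
We may assume $r>0$. By Proposition \ref{dens}, the conditional density of $u(s+t,x)$ is at least $ct^{-1/4}$ on an interval of length $2t^{1/4}$. Since $r^{1/8}\le h^{3/8}\le2t^{1/4}$, at least half of this interval is filled by disjoint intervals of length $r^{1/8}$. Thus \eqref{nd} gives $\|\Delta_0\|\ge c\lambda_hr$. On the other hand, \eqref{almostlip} and \eqref{freeze} give
\[
\|\one_{\mathcal A^c}\Delta_0\|\le\Lambda h^{1/8}(r+\eta),\qquad\|\Delta(s+t,x)-\Delta_0\|\le C\Lambda^2h^{1/4}(r+\eta)+\kappa.
\]
Both $\Lambda h^{1/8}$ and $\Lambda^2h^{1/4}$ tend to zero. Hence $\|\one_{\mathcal A}\Delta(s+t,x)\|\ge\frac c2\lambda_hr-C\kappa$, which proves \eqref{avg}.

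\step{4/6} This step constructs a Lyapunov functional that decays at rate $\lambda_h^4$. Let $\ell:=b\lambda_h^{-2}$, where the constant $b$ is chosen below. For small $h$, we have $h^{1/4}\le\ell\le1$. The constants $c,C,C_1$ before that choice do not depend on $b$. Define
\[
I_i:=[i\ell,(i+1)\ell],\qquad\phi_i(y):=\operatorname{sech}(y/\ell-i),\qquad J:=\{i\in\mathbb Z:|i|\ell\le R\},
\]
so that $|J|\le h^{-52}$ and $|\phi_i''|\le\ell^{-2}\phi_i$. The functional is
\[
V_t:=\sum_{i\in J}\sqrt{w^i_t},\qquad w^i_t:=\kappa+\int\phi_i(y)D(t,y)\dd y.
\]
By the weak form of \eqref{she} and It\^o's formula, $\sqrt{w^i}$ is a martingale plus a drift whose rate is at most
\begin{equation}\label{drift}
\frac{\sqrt{w^i}}{4\ell^2}-\frac1{8(w^i)^{3/2}}\int\phi_i^2\Delta^2\dd y.
\end{equation}

Let $s+h\le3h^{-100}$, and work on the event
\[
\Omega_s:=\G_h(s)\cap\{M_s\le h^4\}\in\F_s.
\]
For $0\le t\le h$, put $\bar w^i_t:=\E_sw^i_{s+t}=\kappa+\int\phi_i\bar D_t$. The bound on $\phi_i''$ gives $e^{-t/2\ell^2}\phi_i\le P_t\phi_i\le e^{t/2\ell^2}\phi_i$, and so
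\begin{equation}\label{wbar}
\tfrac12w^i_s\le\bar w^i_t\le2w^i_s.
\end{equation}
By Jensen's inequality, the first term in \eqref{drift} has conditional expectation at most $\ell^{-2}\sqrt{w^i_s}$ at all times in $[s,s+h]$.

To estimate the second term, let $h/2\le t\le h$. Then $\bar D_t\le M_s/\sqrt{\pi h}\le h^3$ everywhere. By \eqref{freeze}, $\|w^i_{s+t}-\bar w^i_t\|\le C\Lambda h^{1/4}\bar w^i_t$. Chebyshev's inequality shows that $\mathcal A:=\{w^i_{s+t}\le2\bar w^i_t\}$ is admissible in \eqref{avg}. Put $m_j:=\int_{I_j}\bar D_t$. We use $\phi_i\ge\operatorname{sech}1$ on $I_i$, the Cauchy--Schwarz inequality, and $\bar w^i_t\ge\kappa$. For $i\in J$, these give
\begin{equation}\label{gain}
\E_s\Big[(w^i_{s+t})^{-3/2}\int\phi_i^2\Delta_{s+t}^2\dd y\Big]\ge\frac{c\lambda_h^2}{\ell}\,\frac{m_i^2}{(\bar w^i_t)^{3/2}}-C\sqrt\kappa.
\end{equation}

Next, we compare the sum of the right sides with $V_s$. Since $\bar w^i_t\le\kappa+C\sum_je^{-|i-j|}m_j$, subadditivity of the square root yields
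\[
\sum_{i\in J}\sqrt{\bar w^i_t}\le C_1\sum_{i\in J}\sqrt{m_i}+\mathcal E_t,\qquad\mathcal E_t:=|J|\sqrt\kappa+C_1\sum_{j\notin J}\sqrt{m_j}.
\]
Young's inequality gives $C_1\sqrt m\le\frac12\sqrt w+Cm^2w^{-3/2}$ for $m\ge0$ and $w>0$. Together with \eqref{wbar}, this shows that
\[
\sum_{i\in J}\frac{m_i^2}{(\bar w^i_t)^{3/2}}\ge cV_s-C\mathcal E_t.
\]
We integrate \eqref{drift} over $[s,s+h]$, discarding the negative term on the first half of the interval. Using \eqref{gain}, we obtain, on $\Omega_s$,
\[
\E_sV_{s+h}\le V_s+h\Big(\frac1{\ell^2}-\frac{c\lambda_h^2}\ell\Big)V_s+\frac{C\lambda_h^2}\ell\int_{h/2}^h\mathcal E_t\dd t.
\]
Now choose $b:=2/c$, with $c$ as in this display. With new constants, we have
\begin{equation}\label{lyap}
\E_sV_{s+h}\le(1-c\lambda_h^4h)V_s+C\lambda_h^4\int_{h/2}^h\mathcal E_t\dd t\qquad\text{on }\Omega_s.
\end{equation}
Finally, $|J|\sqrt\kappa\le h^{47}$ and $\E m_j=\int_{I_j}\E D(s+t,y)\dd y$. Thus \eqref{tail} gives $\E\mathcal E_t\le Ch^{40}$.

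\step{5/6} This step shows that a small mass vanishes in a short time. Let $t_0\le2h^{-100}$ be deterministic. Let $n$ be the least integer with $c\lambda_h^4hn\ge92\log(1/h)$, where $c$ is as in \eqref{lyap}, and set $\tau(h):=nh$. Because $\lambda$ is nonincreasing,
\begin{equation}\label{tau}
\tau(h)\le h+\frac{C\log(1/h)}{\lambda(h^3)^4}\le h+C\int_{h^3}^{h^{3/2}}\frac{\dd r}{r\lambda(r)^4}.
\end{equation}
In particular, $\tau(h)\le1$ for small $h$. For $0\le j\le n$, define
\[
\mathcal B_j:=\{M_{t_0}\le h^5\}\cap\bigcap_{0\le i<j}\Omega_{t_0+ih},\qquad a_j:=\E\big[\one_{\mathcal B_j}V_{t_0+jh}\big].
\]
Then $a_0\le|J|\le h^{-52}$, and \eqref{lyap} gives
\[
a_{j+1}\le(1-c\lambda_h^4h)a_j+C\lambda_h^4h\cdot h^{40}.
\]
Hence $a_n\le Ch^{40}$.

By \eqref{good} and the maximal inequality for the nonnegative martingale $M$, the event $\{M_{t_0}\le h^5\}\setminus\mathcal B_n$ has probability at most $Ch$. Moreover,
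\[
M_t\le CV_t^2+\int_{|y|\ge R/2}D(t,y)\dd y.
\]
Markov's inequality and \eqref{tail} now give
\begin{equation}\label{block}
\Pp\big(M_{t_0}\le h^5,\ M_{t_0+\tau(h)}>h^{10}\big)\le Ch.
\end{equation}

Let $t_0\le h^{-100}$, and define $h_j:=h^{2^j}$ and $t_{j+1}:=t_j+\tau(h_j)$. The intervals $(h_j^3,h_j^{3/2})$ are disjoint. By \eqref{tau} and \eqref{test},
\[
\tau_\infty(h):=\sum_{j\ge0}\tau(h_j)\le2h+C\int_0^{h^{3/2}}\frac{\dd r}{r\lambda(r)^4}\longrightarrow0\qquad\text{as }h\downarrow0.
\]
We may therefore apply \eqref{block} to every pair $(h_j,t_j)$. Since $h_j^{10}=h_{j+1}^5$ and $M$ is continuous,
\begin{equation}\label{small}
\Pp\big(M_{t_0}\le h^5,\ M_{t_0+\tau_\infty(h)}>0\big)\le C\sum_jh_j\le Ch.
\end{equation}
The constants depend on $D_0$ only through \eqref{tail}, so they are uniform for $D_0=\delta\chi$ with $\delta\le1$. Taking $t_0=0$ proves the second assertion of the theorem.

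\step{6/6} It remains to find a deterministic $t_0\le h^{-100}$ with $\Pp(M_{t_0}>h^5)\le Ch$. Let $\zeta:=\inf\{t:M_t\ge h^{-1}\}$, so that $\Pp(\zeta<\infty)\le M_0h$. For $s\le T:=h^{-100}$, define
\[
\mathcal C_s:=\G_h(s)\cap\{s<\zeta\}\cap\Big\{\int_{-R}^RP_hD_s(y)\dd y\ge\tfrac12h^5\Big\}\in\F_s.
\]
On $\mathcal C_s$, the function $f:=P_hD_s$ satisfies
\begin{equation}\label{spread}
\int_{-2R}^{2R}f(y)^2\one_{\{f(y)\le h^3\}}\dd y\ge\tfrac18h^{61}.
\end{equation}
If $f\le h^3$ on $[-R,R]$, this is the Cauchy--Schwarz inequality. Otherwise, $f(y_0)>h^3$ for some $|y_0|\le R$. Since $\int f=M_s\le h^{-1}$, we have $f\le h^3/2$ somewhere within distance $2h^{-4}$ of $y_0$. Also $|f'|\le M_s/h\le h^{-2}$. Hence $f$ takes values in $[h^3/2,h^3]$ on a subinterval of $[-2R,2R]$ of length $h^5/2$, and \eqref{spread} follows.

By \eqref{avg} with $\mathcal A=\Omega$, and because $R\kappa^2=o(h^{61})$,
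\[
\E\Big[\one_{\mathcal C_s}\int\Delta(s+h,y)^2\dd y\Big]\ge ch^{61}\,\Pp(\mathcal C_s).
\]
Integrating in $s$ and using \eqref{qv} and optional stopping, we get
\[
ch^{61}\int_0^T\Pp(\mathcal C_s)\dd s\le\E[M]_{(\zeta\wedge T)+h}\le h^{-2}+ChM_0.
\]
Thus $\Pp(\mathcal C_{t_0})\le Ch^{37}$ for some $t_0\le T$.

Suppose that $M_{t_0}>h^5$ and $\mathcal C_{t_0}$ fails. Then $\G_h(t_0)$ fails, or $\zeta<\infty$, or $\int_{|y|>R}P_hD_{t_0}>\frac12h^5$. By \eqref{good} and \eqref{tail}, these events have total probability at most $Ch$. Hence $\Pp(M_{t_0}>h^5)\le Ch$. Combining this with \eqref{small} gives
\[
\Pp\big(M_{h^{-100}+1}>0\big)\le Ch.
\]
Letting $h\downarrow0$ shows that $M$ reaches zero in finite time almost surely.
\end{proof}

\subsection{Two counterexamples}
Fix $\beta>\frac14$. For $j\ge5$, let $\omega_j:=2^{2^j}$ and choose an integer $N_j$ with $1\le N_j\le2^{j^2}$. Note that $N_j<\omega_j$ and $\omega_{j+1}=\omega_j^2$. Define
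\begin{equation}\label{ex}
F_j(a):=\frac{2^{j\beta}}{\sqrt{N_j}}\sum_{m=1}^{N_j}\frac{\sin(ma)}m,\qquad\sigma(a):=1+\varepsilon\sum_{j\ge5}\frac{F_j(\omega_ja)}{\omega_j}.
\end{equation}
The series converges uniformly. We take $\varepsilon>0$ so small that $\frac12\le\sigma\le\frac32$.

\begin{theorem}\label{thm:ex}
The coefficient \eqref{ex} satisfies the hypotheses of Theorem \ref{thm:neg}. If $N_j=1$ for all $j$, it satisfies \eqref{logmod} with exponent $\beta$. If $N_j=2^{j^2}$ for all $j$, it belongs to $W^{1,p}_{\rm ul}$ for every $p\in[1,2)$.
\end{theorem}

\begin{proof}
Write $f_j:=F_j'$. The suprema of $|F_j|$, $|f_j|$ and $|f_j'|$ are $\omega_j^{o(1)}$ as $j\to\infty$. The mean of $f_j$ over a period is zero, and the mean of $f_j^2$ is $\frac124^{j\beta}$.

\step{1/2} This step proves the regularity statements. For $r>0$ and $\gamma<1$,
\[
|\sigma(a+r)-\sigma(a)|\le C\sum_j\omega_j^{o(1)}\min\{r,\omega_j^{-1}\}\le Cr^\gamma\sum_j\omega_j^{\gamma-1+o(1)}\le C_\gamma r^\gamma.
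\]
If $N_j=1$, the factor $\omega_j^{o(1)}$ can be replaced by $2^{j\beta}=(\log_2\omega_j)^\beta$. Splitting the sum at the first $j$ with $\omega_j>1/r$ then gives \eqref{logmod}.

If $N_j=2^{j^2}$, the $L^p$ bound for the Dirichlet kernel gives
\[
\|f_j(\omega_j\,\cdot)\|_{L^p(0,2\pi)}\le C_p2^{j\beta}N_j^{1/2-1/p},\qquad1<p<2.
\]
These norms are summable. Since $\sigma$ is $2\pi$-periodic, it belongs to $W^{1,p}_{\rm ul}$ for all $p<2$.

\step{2/2} This step verifies \eqref{nd}. For small $r$, choose $j$ with $r^{-1/4}<\omega_j\le r^{-1/2}$. Let $I'$ be any interval of length $2\pi/\omega_j$. We compute the mean over $I'$ of
\[
\frac{\sigma(a+r)-\sigma(a)}{\varepsilon r}\,f_j(\omega_ja),
\]
treating the terms of the series \eqref{ex} according to their index $i$.

For $i>j$, all frequencies are multiples of $\omega_j$ and exceed $N_j\omega_j$, so these terms contribute zero. The terms with $i<j$ give a difference quotient whose derivative is at most $\omega_j^{1/2+o(1)}$. Its oscillation on $I'$ is at most $\omega_j^{-1/2+o(1)}$. Since $f_j$ has mean zero, these terms contribute $o(1)$. For $i=j$, the difference quotient differs from $f_j(\omega_ja)$ by at most $r\omega_j\sup|f_j'|\le\omega_j^{-1+o(1)}$.

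The mean is therefore $\frac124^{j\beta}+o(1)$, uniformly in $I'$. By the Cauchy--Schwarz inequality, for small $r$,
\[
\frac1{|I'|}\int_{I'}|\sigma(a+r)-\sigma(a)|^2\dd a\ge\tfrac14\varepsilon^2r^24^{j\beta}.
\]
At least half of any interval of length $r^{1/8}$ is filled by disjoint intervals such as $I'$. Since $2^j>\frac14\log_2(1/r)$, \eqref{nd} holds with $\lambda(r)=c\log^\beta(1/r)$. This function satisfies \eqref{test} because $4\beta>1$.
\end{proof}

\subsection{Consequences for the comparison principle}
Coalescence of two solutions with $u_0\le v_0$ and $u_0\not\equiv v_0$ contradicts \eqref{strong}. Theorems \ref{thm:pos}, \ref{thm:neg} and \ref{thm:ex} therefore give the following thresholds.

\begin{corollary}
Consider \eqref{she} with bounded $\frac12$-H\"older initial data.
\begin{enumerate}
\item[\rm(a)] Let $p\ge1$. Strong comparison holds for every elliptic $\sigma\in W^{1,p}_{\rm ul}$ if and only if $p\ge2$.
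\item[\rm(b)] Let $0<\gamma\le1$. Strong comparison holds for every elliptic, globally $\gamma$-H\"older $\sigma$ if and only if $\gamma=1$.
\item[\rm(c)] Let $\beta\ge0$ with $\beta\ne\frac14$. Strong comparison holds for every elliptic $\sigma$ satisfying \eqref{logmod} if and only if $\beta<\frac14$.
\end{enumerate}
In each negative case there is a counterexample with strong existence, pathwise uniqueness and weak comparison, for which any two solutions whose initial data agree outside a bounded set coalesce almost surely.
\end{corollary}

For $\frac14<\beta\le\frac12$ and $N_j=1$, the coefficient \eqref{ex} satisfies \eqref{YO}. Distinct solutions of $\mathrm dX=\sigma(X)\dd B$ then never meet. With the same coefficient, the heat equation \eqref{she} forgets every compactly supported perturbation of its initial datum in finite time.

\appendix
\section{The conditional density of the solution}\label{app}

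\begin{proof}[Proof of Proposition \ref{dens}]
We work under $\Pp(\,\cdot\,|\F_s)$ on $\G_h(s)$, and shift time so that $s=0$. For $0\le r\le t$, let
\[
N_r:=P_{t-r}u_r(x),\qquad\theta(r):=\sqrt{(t-r)/\pi},\qquad\theta_0:=\theta(0).
\]
Then $N$ is a continuous martingale with $N_t=u(t,x)$. Since $p_r^2=(2\sqrt{\pi r})^{-1}p_{r/2}$,
\[
\mathrm d[N]_r=-q_r\dd\theta(r),\qquad q_r:=\int p_{(t-r)/2}(x-y)\,\sigma(u(r,y))^2\dd y.
\]

\step{1/3} This step compares $q_r$ with $\sigma(N_r)^2$. The definition of $\G_h(s)$ and \eqref{bdg} give
\[
\|u(r,y)-u(r,y')\|_k\le C_kh^{-1/24}|y-y'|^{1/3}(1+|y-x|+|y'-x|)+C_k|y-y'|^{1/2}.
\]
Let $e_r:=q_r-\sigma(N_r)^2$. Because $\sigma^2$ is $\frac12$-H\"older, Jensen's inequality gives
\[
|e_r|^2\le C\iint p_{(t-r)/2}(x-y)\,p_{t-r}(x-y')\,|u(r,y)-u(r,y')|\dd y\dd y'.
\]
Since $t-r\le h$, we obtain $\|e_r\|_k\le C_k(t-r)^{1/16}\le C_k\theta(r)^{1/8}$. Taking $k=80$ yields
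\begin{equation}\label{err}
\E\big[|e_r|\one_{\{|e_r|>\theta(r)^{1/10}\}}\big]\le C\theta(r)^2.
\end{equation}

\step{2/3} This step compares $N_t$ with a Gaussian variable. For $\vartheta>0$, define
\[
\mu(\vartheta):=\sup_a\vartheta^{-1/2}\,\Pp\big(|N_t-a|\le\sqrt\vartheta\big)\le\vartheta^{-1/2}.
\]
If $\vartheta\ge\theta(r)$, the conditional variance of $N_t-N_r$ given $\F_r$ is at most $C\vartheta$. Chebyshev's inequality gives
\[
\Pp\big(|N_r-a|\le\sqrt\vartheta\big)\le2\,\Pp\big(|N_t-a|\le C\sqrt\vartheta\big)\le C\sqrt\vartheta\,\mu(\vartheta).
\]
Summing over intervals of length $\sqrt\vartheta$, we get, for each fixed $c>0$,
\begin{equation}\label{gauss}
\E\,e^{-c(N_r-a)^2/\vartheta}\le C\sqrt\vartheta\,\mu(\vartheta).
\end{equation}

Fix $a\in\R$ and $0<\varepsilon\le\theta_0$. Put $\vartheta(r):=\theta(r)+\varepsilon$ and $\Psi_r(y):=p_{\sigma(a)^2\vartheta(r)}(y-a)$. It\^o's formula gives
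\[
\E\Psi_t(N_t)-\Psi_0(N_0)=\frac12\int_0^t\E\big[(q_r-\sigma(a)^2)\Psi_r''(N_r)\big]\,|\mathrm d\theta(r)|.
\]
We have $|q_r-\sigma(a)^2|\le|e_r|+C|N_r-a|^{1/2}$. By ellipticity, $|\Psi_r''(y)|\le C\vartheta^{-3/2}e^{-c(y-a)^2/\vartheta}$. By \eqref{err} and \eqref{gauss}, the expectation in the integral is at most $C+C\vartheta^{-9/10}\mu(\vartheta)$ in absolute value. Hence
\begin{equation}\label{duh}
\Big|\E\,p_{\sigma(a)^2\varepsilon}(N_t-a)-p_{\sigma(a)^2(\theta_0+\varepsilon)}(N_0-a)\Big|\le C+C\int_\varepsilon^{2\theta_0}\vartheta^{-9/10}\mu(\vartheta)\dd\vartheta.
\end{equation}

\step{3/3} The expectation in \eqref{duh} is at least $c\varepsilon^{-1/2}\Pp(|N_t-a|\le\sqrt\varepsilon)$. Also, $\mu\le\theta_0^{-1/2}$ on $[\theta_0,2\theta_0]$. Therefore the finite number $\bar\mu:=\sup_{[\varepsilon,2\theta_0]}\mu$ satisfies
\[
\bar\mu\le C\theta_0^{-1/2}+C\theta_0^{1/10}\bar\mu.
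\]
For small $h_0$, this gives $\bar\mu\le C\theta_0^{-1/2}$ uniformly in $\varepsilon$. Thus $N_t$ has a density $\varrho\le C\theta_0^{-1/2}\le Ct^{-1/4}$. At every Lebesgue point $a$ of $\varrho$, letting $\varepsilon\downarrow0$ in \eqref{duh} gives
\[
\big|\varrho(a)-p_{\sigma(a)^2\theta_0}(N_0-a)\big|\le C\theta_0^{1/10-1/2}.
\]
If $|a-N_0|\le t^{1/4}$, the Gaussian term is at least $c\theta_0^{-1/2}$. Decreasing $h_0$ once more gives the lower bound.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barlow, M. T. (1982). One-dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc.} 26.

Chen, L. and Huang, J. (2019). Comparison principle for stochastic heat equation on $\R^d$. \emph{Ann. Probab.} 47.

Chen, L. and Kim, K. (2017). On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53.

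Comets, F. and Vargas, V. (2006). Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} 2.

Crippa, G. and De Lellis, C. (2008). Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616.

Da Prato, G., Kwapie\'n, S. and Zabczyk, J. (1987). Regularity of solutions of linear stochastic equations in Hilbert spaces. \emph{Stochastics} 23.

Fan, L. W.-T., Sun, Z. and Yang, J. (2026). Comparison principles for stochastic reaction-diffusion equations on metric measure spaces. arXiv:2610.07790.

Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16.

Hairer, M. and Labb\'e, C. (2015). A simple construction of the continuum parabolic Anderson model on $\R^2$. \emph{Electron. Commun. Probab.} 20.

Han, B.-S., Kim, K. and Yi, J. (2024). On the support of solutions to nonlinear stochastic heat equations. arXiv:2407.06827.

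Han, Y. (2026). Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime. arXiv:2611.07310.

Iscoe, I. (1988). On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16.

Krylov, N. V. (1997). On a result of C. Mueller and E. Perkins. \emph{Probab. Theory Related Fields} 108.

Lacoin, H. (2010). New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} 294.

Larsen, K. (2026). Strict SDE comparison for cusp coefficients and counterexamples. arXiv:2609.19389.

Li, P.-S., Xiong, J. and Yang, X. (2026). Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient. arXiv:2611.26544.

Mueller, C. (1991). On the support of solutions to the heat equation with noise. \emph{Stochastics Stochastics Rep.} 37.

Mueller, C. and Perkins, E. (1992). The compact support property for solutions to the heat equation with noise. \emph{Probab. Theory Related Fields} 93.

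Mytnik, L. and Perkins, E. (2011). Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case. \emph{Probab. Theory Related Fields} 149.

Shiga, T. (1994). Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. \emph{Canad. J. Math.} 46.

Yamada, T. (1986). On the non-confluent property of solutions of one-dimensional stochastic differential equations. \emph{Stochastics} 17.

Yamada, T. and Ogura, Y. (1981). On the strong comparison theorems for solutions of stochastic differential equations. \emph{Z. Wahrsch. Verw. Gebiete} 56.

Zhang, X. (2011). Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients. \emph{Electron. J. Probab.} 16.

\endgroup
\end{document}
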